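\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caS}{{\mathcal S}}

\begin{document}

\title{The fragmentation of a ring of interacting particles under strain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
A long ring of Brownian particles, joined by anharmonic breakable bonds, is stretched uniformly at rate $\ve$. We determine the law of the set of all bonds that break, as the noise intensity $\si$ tends to zero. For slow pulling it is the law that Mott proposed in 1947 for the fragmentation of expanding rings. For $\ve$ proportional to $\si$ it is R\'enyi's parking process, and for fast pulling it runs through an infinite sequence of lattice parking processes.
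}

\vspace{1mm}
\noindent
{\footnotesize {\it Keywords:} Interacting Brownian particles; Dynamic fragmentation; Mott distribution; Random sequential adsorption.}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60K35, 60H10, 60G70, 74R10.}
\end{quote}

\section{Introduction}\label{sec:intro}

Chains of Brownian particles with breakable bonds are a basic model for the failure of a material under an increasing load. Their mathematical theory describes where and when the first bond breaks. For a long specimen that is stretched uniformly, the first break is only the beginning. It relieves the tension nearby, but the relief takes time to spread, and meanwhile other bonds break. One would like to know how large the resulting fragments are and how their sizes are distributed.

The classical answer is due to Mott \cite{Mot47}, and it still underlies the engineering theory of dynamic fragmentation \cite{Gra06}. Mott postulated that fractures appear independently, at a rate that grows exponentially with the strain. From the momentum balance of a plastic solid he deduced that each fracture is surrounded by an unloaded zone, growing like the square root of time, in which no further fracture occurs. These two rules define a random set of break points whose only parameter is its scale. Fragmentation has also been studied by molecular dynamics \cite{HG88}, but we know of no derivation of Mott's law from a particle system.

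In this paper we give such a derivation and find the laws that replace Mott's at higher strain rates. We consider a ring of overdamped Brownian particles with identical anharmonic bonds, noise intensity $\si$ and strain rate $\ve=\si^\beta$. For $\beta>1$ the broken bonds converge to Mott's process, and the fragments have size of order $(\si/\ve)^{1/2}|\ln\si|^{1/4}$. For $\beta=1$ they converge to R\'enyi's parking process on the scale $|\ln\si|/\ln|\ln\si|$. For $\beta<1$ the fragments have bounded size, and their law changes at each of the values $\beta=\frac12,\frac23,\frac34,\ldots$ None of the limit laws depends on the potential.

The rigorous study of pulled chains began with Allman and Betz \cite{AB09}. They treated two bonds with a convex potential that is cut off at a breaking length, and found the threshold $\ve=\si$ between a deterministic and a random break. Allman, Betz and Hairer \cite{ABH11} analysed a normal form for two bonds with a smooth potential, where the threshold is $\ve=\si^{4/3}$. Aurzada, Betz and Lifshits obtained the time and place of the first break in a chain of any fixed length, for harmonic bonds \cite{ABL21} and for convex bonds with a cut-off \cite{ABL20}. They have also studied a scaling limit of long chains \cite{ABL23}. Physical treatments of the first break include \cite{FS09,Lee09}. In these mathematical works a bond is never removed, so the interaction between breaks does not arise.

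We take from \cite{ABL21,ABL20} the linearisation near the breaking length and the use of Pickands' theorem. The main new difficulty is that a break sends a disturbance of order one into a nonlinear, noisy medium, and we must locate the point at which this disturbance has decayed to the size of the noise. Deterministic barrier functions cannot be used directly, because the thermal fluctuations swamp their curvature. We use random barriers instead, whose law at every time is one of the product measures familiar from hydrodynamic limits \cite{GPV88}.

Our bonds are those of \cite{AB09,ABL20}. We do not treat inertia, or bonds that soften through an inflection point before they break, as in \cite{ABH11}.

Section \ref{sec:model} contains the model and the main result, Theorem \ref{thm:main}. Section \ref{sec:prelim} gives the estimates common to all regimes, and Section \ref{sec:seeds} reduces the theorem to four properties of the dynamics. These are proved in Sections \ref{sec:slow} and \ref{sec:fast}.

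We use the following notation.
\begin{itemize}
\item $M=|\ln\si|$. Constants $c,C>0$ do not depend on $\si$, which is always taken small enough.
\item $A\lesssim B$ means that $A\leq M^CB$ for some $C$.
\item An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\si^n)$ for every $n$.
\item $\nabla y_i=y_i-y_{i-1}$ and $\Delta y_i=y_{i+1}-2y_i+y_{i-1}$. The kernel of $\e{s\Delta}$ on $\bbZ$ is $P_s$, and $\psi(\theta)=2\cosh\theta-2$.
\item $\varphi$ and $\Phi$ are the standard normal density and distribution function.
\end{itemize}

\section{The model and main results}\label{sec:model}

A bond of length $r$ has energy $U(r)$ and tension $f(r)=U'(r)$. It has rest length $a$, so that $f(a)=0$, and it breaks for good when its length reaches $b>a$. We assume that $f\in C^2(\bbR)$, that $f''$ is bounded, and that $0<\lambda\leq f'\leq\Lambda$. We write
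\[
F=f(b),\qquad D=f'(b).
\]

There are $N$ particles, indexed by $\bbZ/N\bbZ$, and bond $i$ joins particles $i-1$ and $i$. They move with friction on a support that expands uniformly. If $q_i$ is the displacement of particle $i$ relative to the support, bond $i$ has length $r_i=\rho(t)+q_i-q_{i-1}$, where $\rho(t)=a+\ve t$. Its breaking time and tension are
\[
t_i=\inf\{t:r_i(t)=b\},\qquad g_i(t)=f(r_i(t))\,1_{\{t<t_i\}}.
\]
The particles start at $q_i=0$ and obey $\dd q_i=(g_{i+1}-g_i)\,\dd t+\si\,\dd W_i$, with independent Brownian motions $W_i$. With $B_i=W_i-W_{i-1}$ this gives
\begin{equation}\label{eq:main}
\dd r_i=(\ve+\Delta g_i)\,\dd t+\si\,\dd B_i,\qquad r_i(0)=a.
\end{equation}
Between breaks the coefficients are Lipschitz, so there is a unique solution. We regard functions on the ring as periodic functions on $\bbZ$.

We assume that $\ve^{-1}\leq N\leq\ve^{-C}$ for some constant $C$. We fix any $K>b-a$ and stretch until the imposed bond length is $a+K$. Our object of study is the set of bonds broken by then,
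\[
\caB=\{i\in\bbZ:t_i\leq K/\ve\}.
\]

The limits of $\caB$ all arise from one selection rule. Let $\Xi$ be a random set of points $(\xi,s)\in\bbR^2$, called \emph{seeds}, with position $\xi$ and time $s$. Let $R$ be a continuous nondecreasing function. We say that $(\xi',s')$ \emph{shades} $(\xi,s)$ if
\[
s'<s\quad\text{and}\quad|\xi-\xi'|\leq R(s-s').
\]
A seed is \emph{selected} if and only if no selected seed shades it. We write $\caS$ for the set of positions of selected seeds, and consider three cases.
\begin{itemize}
\item \emph{Mott's process:} $\Xi$ is a Poisson process of intensity $\e{s}\,\dd\xi\,\dd s$, and $R(s)=\sqrt s$.
\item \emph{R\'enyi's parking process} \cite{Ren58}: $\Xi$ is the same, and $R=1$.
\item \emph{Lattice parking with range $k$:} $\Xi=\{(i,s_i):i\in\bbZ\}$ with independent standard normal $s_i$, and $R=k+\frac12$.
\end{itemize}

The rule is well defined by the usual path-counting argument for parking processes \cite{Pen01}. Consider sequences of $n$ seeds, each shading the next, whose last member shades a given seed $(\xi,s)$. In the three cases their expected number is at most
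\[
(\sqrt\pi\,\e{s})^n/(n!)^{3/2},\qquad(2\e{s})^n/n!,\qquad(2k)^n/n!.
\]
So every seed has finitely many \emph{ancestors}, meaning members of such sequences, and its status is found by induction. The set $\caS$ is nonempty and stationary, hence unbounded in both directions.

We will also use the following covering property. If $\xi_-<\xi_+$ belong to $\caS$, then for $S$ large enough every $\xi\in[\xi_-,\xi_+]$ satisfies
\begin{equation}\label{eq:cover}
|\xi-\xi'|<R(S-s')\quad\text{for some selected }(\xi',s')\in[\xi_-,\xi_+]\times(-\infty,S-1).
\end{equation}
In the lattice case only integers $\xi$ are meant. The property is clear in the first and third cases. In the second, a gap longer than $2$ would receive another selected seed, and a gap of length exactly $2$ has probability zero. In particular $\caS$ is locally finite.

\begin{theorem}\label{thm:main}
As $\si\downarrow0$, the point process $\ell^{-1}\caB$ converges in law to $\caS$, where $\ell$ and $\caS$ are as follows.
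\begin{enumerate}
\item (Slow Pulling) If $\ve=\si^{\beta+o(1)}$ with $\beta>1$, then $\caS$ is Mott's process and
\[
\ell^2=\frac{\si|\ln\si|}{\ve}\sqrt{\frac{8D}{3\ln(\si/\ve)}}\;.
\]
\item (Critical Pulling) If $\ve=\nu\si$ with $\nu>0$ fixed, then $\caS$ is R\'enyi's parking process and $\ell=|\ln\si|/\ln|\ln\si|$.
\item (Fast Pulling) If $\ve=\si^{\beta+o(1)}$ with $1-\frac1k<\beta<1-\frac1{k+1}$ for an integer $k\geq1$, then $\caS$ is lattice parking with range $k$ and $\ell=1$.
\end{enumerate}
In each case and for every $z>0$, the fraction of particles lying in fragments of at most $z\ell$ particles converges in probability to
\[
\bbP\bigl\{\min(\caS\cap(0,\infty))-\max(\caS\cap(-\infty,0])\leq z\bigr\}.
\]
\end{theorem}

In case (3), almost all particles end up in fragments of size between $k+1$ and $2k+1$. The density of lattice parking is known \cite{Flo39,Mac62}, so the number of fragments per particle tends to
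\[
\int_0^1\exp\Bigl(-2\sum_{j=1}^k\frac{1-y^j}{j}\Bigr)\dd y .
\]
For $0<\beta<\frac12$ this is Flory's constant $(1-\e{-2})/2$.

The scale in case (1) can be understood as follows. The breaks take place during a time $\tau$ which, up to logarithms, equals $\si/\ve$. In this time a break shortens the bond at distance $n$ by roughly $\exp(-n^2/4D\tau)$. That bond is saved if the shortening exceeds $\si$, which gives $\ell^2=4D\tau|\ln\si|$. Note that without noise a fragment of size $n$ carries a stationary tension of about $\ve n^2/8$, so fragments of size of order $\ve^{-1/2}$ could survive. The ring breaks into much smaller pieces than this.

We will see in (\ref{eq:apriori}) that all tensions stay in $[-2,F]$ w.o.p. The theorem therefore also holds for Morse and Lennard-Jones bonds with any breaking length between the minimum and the inflection point.

\section{Preliminary estimates}\label{sec:prelim}

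\subsection{The heat kernel}
For $|\theta|\leq1$ we have $\sum_nP_s(n)\e{\theta n}=\e{\psi(\theta)s}$ and
\begin{align}
\sup_nP_s(n)\e{\theta n}+\sum_n|\nabla P_s(n)|\e{\theta n}&\leq C\bigl(|\theta|+(1+s)^{-1/2}\bigr)\e{\psi(\theta)s},\label{eq:hk1}\\
\sum_n|\Delta P_s(n)|\e{\theta n}&\leq C\bigl(\theta^2+(1+s)^{-1}\bigr)\e{\psi(\theta)s}.\label{eq:hk2}
\end{align}
These are obvious for $s\leq1$. In general $P_s$ is the law of $N_1-N_2$, for independent Poisson variables of mean $s$, and
\[
\nabla P_s(n)=\bbE[1-N_1/s\,;\,N_1-N_2=n].
\]
Tilting by $\e{\theta(N_1-N_2)}$ gives $N_1$ the mean $s\e{\theta}$, which bounds the sum in (\ref{eq:hk1}). The supremum is at most the total variation of $n\mapsto P_s(n)\e{\theta n}$. Finally, $\Delta P_s$ is a shift of $\nabla P_{s/2}*\nabla P_{s/2}$, which gives (\ref{eq:hk2}).

For functions on $\bbZ\times[t_1,t_2]$ let
\[
\|y\|_\theta=\sup_{n,t}|y_n(t)|\,\e{-\theta n-D\psi(\theta)(t-t_1)}.
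\]

\begin{lemma}\label{lem:pert}
Let $t_2-t_1\leq K/\ve$, $|\theta|\leq1$ and $\theta^2(t_2-t_1)\lesssim1$. Suppose that $|\alpha_n(t)-D|\lesssim\si^\gamma$ with $\gamma>0$. Let $y$ and $y^0$ solve
\[
\dot y=\Delta(\alpha y)+h,\qquad\dot y^0=D\Delta y^0+h
\]
with the same initial value, where the data have finite norm. Then $\|y-y^0\|_\theta\lesssim\si^\gamma\|y^0\|_\theta$.
\end{lemma}

\begin{proof}
The norms are finite because the coefficients are bounded. We have
\[
y(t)-y^0(t)=\int_{t_1}^t\Delta P_{D(t-s)}*\bigl((\alpha-D)y\bigr)(s)\,\dd s.
\]
By (\ref{eq:hk2}), $\|y-y^0\|_\theta\lesssim\si^\gamma\|y\|_\theta$, and the claim follows.
\end{proof}

\subsection{The unbreakable ring}
Let $x$ solve (\ref{eq:main}) with the same noise but without breaking:
\[
\dd x_i=(\ve+\Delta f(x)_i)\,\dd t+\si\,\dd B_i,\qquad x_i(0)=a.
\]
We set $t_c=(b-a)/\ve$ and $v=\si/\sqrt{2D}$, and approximate $x$ near time $t_c$ by
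\[
Z_i(t)=\si\int_{-\infty}^t\sum_nP_{D(t-s)}(n)\,\dd B_{i+n}(s).
\]
In this formula we use the Brownian motions of the ring at sites of modulus less than $N/2$, and independent ones at the other sites and at negative times. The field $Z$ is Gaussian and stationary, with
\begin{equation}\label{eq:cov}
\bbE Z_i(t)Z_j(s)=v^2P_{D|t-s|}(i-j).
\end{equation}
Let $m=M^{20}$, and define $Y_i(t)$ by restricting the integral to $s\geq t-m$ and the sum to $|n|\leq m^2$.

We use a standard consequence of Gaussian tail bounds and chaining. Consider a centred Gaussian field on $\si^{-C}$ sites and a time interval of length $\si^{-C}$, whose time increments have variance at most $C|t-s|$. If its standard deviation is at most $\delta\geq\si^C$, then it is bounded by $\delta M^{3/4}$ w.o.p. We refer to this as the \emph{Gaussian bound}.

\begin{proposition}\label{prop:free}
W.o.p., $|x_i(t)-\rho(t)|\leq\si M$ for all $i$ and all $t\leq K/\ve$. Moreover, w.o.p.,
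\begin{equation}\label{eq:approx}
|x_i(t)-\rho(t)-Z_i(t)|+|Y_i(t)-Z_i(t)|\leq\si M^{-3}
\end{equation}
for $|i|\leq N/3$ and $|t-t_c|\leq\si M^2/\ve$.
\end{proposition}

\begin{proof}
Let $A(s,t)=\int_s^tf'(\rho(u))\,\dd u$ and $z(t)=\si\int_0^tP_{A(s,t)}*\dd B(s)$. Fourier series show that the periodisation of $\nabla P_s$ has squared $\ell^2$ norm at most $C(1+s)^{-3/2}$. Hence $z_i(t)$ has variance at most $C\si^2$, and $|z|\leq\si M/2$ w.o.p. With $y=x-\rho$,
\[
y(t)-z(t)=\int_0^t\Delta P_{A(s,t)}*\bigl[f(\rho+y)-f(\rho)-f'(\rho)y\bigr](s)\,\dd s.
\]
By (\ref{eq:hk2}), $|y-z|\leq C\si^2M^3$ for as long as $\sup|y|\leq\si M$. By continuity both bounds hold up to time $K/\ve$.

In $z(t)$ and in $Z(t)$, the times $s<t-m$ contribute a standard deviation of at most $C\si m^{-1/4}=C\si M^{-5}$. For $s\geq t-m$ and $t$ in the stated range, $|A(s,t)-D(t-s)|\lesssim\si+\ve$, and the sites $|n|>m^2$ contribute less than any power of $\si$. So $z-Y$ and $Z-Y$ have standard deviation at most $C\si M^{-5}$, and the Gaussian bound gives (\ref{eq:approx}).
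\end{proof}

From now on we work on the event of Proposition \ref{prop:free}. Since $r=x$ until the first break, no bond breaks before
\[
t_0=t_c-2\si M/\ve.
\]
Define the \emph{shortening} $w_i=x_i-r_i$ and the \emph{relief} $p_i=f(x_i)-g_i$. For an intact bond,
\begin{equation}\label{eq:w}
\dot w_i=\Delta p_i,\qquad p_i=\alpha_iw_i,
\end{equation}
where $\alpha_i(t)\in[\lambda,\Lambda]$ is the mean of $f'$ between $r_i$ and $x_i$. For a broken bond, $p_i=f(x_i)\geq F/2$. The comparison principle, Lemma \ref{lem:comp}, shows that $w_i\geq0$ for intact bonds. In particular $p\geq0$.

\subsection{Random barriers}
The next lemma provides a process, driven by the same noise as the ring, that follows any prescribed tension profile.

\begin{lemma}\label{lem:barrier}
Let $G_i(t)$ be deterministic and $C^1$ on the ring times $[t_1,t_2]\subset[0,2K/\ve]$, with $|G|+|\dot G|\leq C$. On an enlarged probability space there is a process $X$ with
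\[
\dd X_i=\bigl(\Delta f(X)_i-\Delta G_i+V_i\dot G_i\bigr)\dd t+\si\,\dd B_i,\qquad1/\Lambda\leq V_i(t)\leq1/\lambda,
\]
such that $|f(X_i(t))-G_i(t)|\leq\si M$ for all $i$ and $t$, w.o.p.\ and uniformly in $G$.
\end{lemma}

\begin{proof}
For $G\in\bbR$ let $\pi_G$ be the probability density proportional to $\exp(-2(U(y)-Gy)/\si^2)$, let $m_G$ be its mean, and put
\[
V(G,y)=\frac{2}{\si^2\pi_G(y)}\int_y^\infty(y'-m_G)\,\pi_G(y')\,\dd y'.
\]
Then $\partial_G\pi_G+\partial_y(V\pi_G)=0$. We also have $\int_y^\infty(f-G)\pi_G=\si^2\pi_G(y)/2$. The function $y-m_G-(f(y)-G)/\lambda$ is nonincreasing and has mean zero, so its integral against $\pi_G$ over $(y,\infty)$ is nonpositive. This gives $V\leq1/\lambda$, and $V\geq1/\Lambda$ follows in the same way.

Take $V_i=V(G_i,X_i)$ and start $X$, independently of $W$, with density $\prod_i\pi_{G_i(t_1)}$. The covariance of $B$ is $-t\Delta$. Hence, for fixed $G$, the drift $\Delta(f(X)-G)$ together with the noise is reversible for $\prod_i\pi_{G_i}$. The remaining drift $V_i\dot G_i$ transports this density as $G$ changes. So $\prod_i\pi_{G_i(t)}$ solves the Fokker--Planck equation. The drift is locally Lipschitz with linear growth, so this is the density of $X(t)$.

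Since $f'\geq\lambda$, at each fixed time $\bbP\{|f(X_i)-G_i|>\si M/2\}\leq C\e{-cM^2}$. We take a union bound over a time grid of mesh $\si^4$. Between grid points the drift is bounded as long as $\sup|f(X)-G|\leq1$, so w.o.p.\ $X$ moves by at most $\si^2$.
\end{proof}

We will apply Lemma \ref{lem:comp} to $r-X$ or $X-r$. The noise cancels in the difference, so it suffices to compare the \emph{source} $-\Delta G+V\dot G$ with $\ve$, and to order the tensions initially and on the boundary. For example, $G=-1$ has source $0\leq\ve$, and $f(X)<0$, which is below the initial tension and the tension of a broken bond. Hence, w.o.p.,
\begin{equation}\label{eq:apriori}
-2\leq g_i(t)\leq F,\qquad0\leq p_i(t)\leq C\qquad(t\leq K/\ve).
\end{equation}
A second application shows that a fragment that has been partly unloaded does not break again.

\begin{lemma}\label{lem:freeze}
Let $t_1$, $n\leq N/2$ and $\mu$ be deterministic, with $\max(\si M^2,\ve n^2)\leq\mu\leq F/3$. The following holds w.o.p. If two bonds in $[-n,n]$ are broken at time $t_1$, and $g_i(t_1)\leq F-3\mu$ for all bonds between them, then none of the latter breaks during $(t_1,K/\ve]$.
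\end{lemma}

\begin{proof}
Take $G_i=F-\mu-\frac\ve2\min(i^2,n^2)$ for $|i|\leq N/2$. The source equals $\ve$ for $|i|<n$, and $F-2\mu\leq f(X)\leq F-\mu/2$. So $g\leq f(X)$ at time $t_1$ between the two bonds, and at all times on broken bonds. Lemma \ref{lem:comp} gives $g\leq F-\mu/2$ between the two bonds up to time $K/\ve$.
\end{proof}

\section{From seeds to fragments}\label{sec:seeds}

Let $T_i$ and $T_i^+$ be the first times at which $x_i$ reaches $b$ and $b+\si M^{-3}$. Since $w\geq0$, we have $t_i\geq T_i$. Given a reference time $t_*$ and a time scale $\tau$, the \emph{seed of bond $i$} is the point $(i/\ell,(T_i-t_*)/\tau)$. We observe the seeds in the sets
\[
\caA_L=\{(\xi,s):s\leq L,\ |\xi|\leq2L-s\},
\]
each of which contains finitely many points of $\Xi$.

\begin{proposition}\label{prop:four}
In each case of Theorem \ref{thm:main} there are $t_*$ and $\tau$ such that the following holds for all $L\geq1$, $\kappa\in(1,2)$ and $\delta\in(0,1)$.
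\begin{enumerate}
\item[(A)] The seeds in $\caA_L$ converge in law to $\Xi\cap\caA_L$, and for these seeds $(T_i^+-T_i)/\tau\to0$ in probability. The seeds in two translates of $\caA_L$, whose distance on the ring divided by $\ell$ tends to infinity, converge to independent copies.
\end{enumerate}
With probability tending to one, for all $|i|\leq L\ell$ and $|t-t_*|\leq L\tau$:
\begin{enumerate}
\item[(B)] If no bond $j$ with $t_j\leq t$ satisfies $|i-j|\leq\kappa\ell R(\delta+(t-t_j)/\tau)$, then $w_i(t)<\si M^{-3}$.
\item[(C)] Call $i$ \emph{released} at time $t$ if some bond $j$ with $t_j\leq t-\delta\tau$ satisfies $|i-j|\leq\kappa^{-1}\ell R((t-t_j)/\tau)$. If $i$ is released at time $t$, then $t_i\neq t$.
\end{enumerate}
For each fixed $S\in[-L,L]$, with probability tending to one:
\begin{enumerate}
\item[(D)] If two bonds in $[-L\ell,L\ell]$ are broken at time $t_*+S\tau$, and all intact bonds between them are released at that time, then none of the latter belongs to $\caB$.
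\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $L_0$. We choose $L_1$ and $S$, then $L$, and then $\kappa$ and $\delta$, so that $\Xi$ has the following properties with probability as close to one as we wish.
\begin{enumerate}
\item[(i)] There are $\xi_-\in\caS\cap(-L_1,-L_0)$ and $\xi_+\in\caS\cap(L_0,L_1)$ for which (\ref{eq:cover}) holds with $R/\kappa$ in place of $R$.
\item[(ii)] The finite set $\caC$, consisting of the seeds in $[-L_1,L_1]\times(-\infty,S]$ and their ancestors, lies in $(-L,L)^2$, and $L_1,S<L$. For each $(\xi,s)\in\caC$, the set $\caA_L$ contains all $(\xi',s')$ with $s'\leq s+1$ and $|\xi-\xi'|\leq2R(2+s-s')$.
\item[(iii)] Any two seeds in $\caA_L$, labelled so that $s'\leq s$, satisfy $s-s'>2\delta$, and either $|\xi-\xi'|<\kappa^{-1}R(s-s')$ or $|\xi-\xi'|>\kappa R(\delta+s-s')$.
\end{enumerate}
The last choice is possible because almost surely $s\neq s'$ and $|\xi-\xi'|\neq R(s-s')$. By (A) and Skorokhod's theorem we may suppose that the seeds of the ring in $\caA_L$ converge almost surely, and we label them by their limits. Put $t_1=t_*+S\tau$.

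We claim that the bond $i$ of a seed in $\caC$ has $t_i\in[T_i,T_i^+]$ if the seed is selected, and $t_i>t_1$ if it is not. We argue by induction in the order of the seed times.

Suppose that the seed is not selected. Then it is shaded by a selected seed, whose bond $j$ breaks at time $T_j+o(\tau)$ by induction. By (iii) and the monotonicity of $R$, bond $i$ is released throughout $[T_i,t_1]$. By (C) it does not break in this interval, and it cannot break earlier.

Suppose that the seed is selected but that $t_i>T_i^+$. Then $w_i(T_i^+)>\si M^{-3}$. By (B) there is a bond $j\neq i$ with $T_j\leq t_j\leq T_i^+$ and
\[
|i-j|\leq\kappa\ell R\bigl(\delta+(T_i^+-T_j)/\tau\bigr).
\]
By (ii) the seed of $j$ lies in $\caA_L$, and by (iii) it shades the seed of $i$. It therefore belongs to $\caC$ and is not selected. By induction $t_j>t_1$, which is a contradiction. This proves the claim.

Thus the bonds in $[-L_1\ell,L_1\ell]$ that are broken at time $t_1$ are exactly those of the selected seeds with time at most $S$. By (i), no later seed between $\xi_-$ and $\xi_+$ is selected, and all bonds between the corresponding two breaks are released at time $t_1$. By (D) there are no further breaks among them. Hence $\ell^{-1}\caB$ converges to $\caS$ between $\xi_-$ and $\xi_+$, and $L_0$ was arbitrary.

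The same argument applies jointly around two sites whose distance divided by $\ell$ diverges, and by (A) the two limits are independent. Consider the indicator that particle $i$ lies in a fragment of size at most $z\ell$. Its mean converges to the probability in the theorem; in the first two cases we use here that the gap length has no atoms. The covariance of two such indicators tends to zero when their distance divided by $\ell$ diverges. Since $N/\ell\to\infty$, Chebyshev's inequality gives the last assertion.
\end{proof}

\section{Slow pulling}\label{sec:slow}

We prove Proposition \ref{prop:four} for $\beta>1$. Let
\[
u_0=\sqrt{3\ln(\si/\ve)},\qquad\tau=\frac{v}{\ve u_0},\qquad\text{so that}\quad\ell^2=4DM\tau.
\]
Let $u$ be the large solution of $2D\ell\tau\,u\varphi(u)=1$, and put $t_*=t_c-vu/\ve$. Then $u/u_0\to1$, $\tau=\si^{1-\beta+o(1)}$ and $t_c-t_0\leq CM^{3/2}\tau$. All the times in (B), (C) and (D) lie in $[t_0,t_c]$. The strategy is as follows:
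\begin{enumerate}
\item Show that the seeds are asymptotically Poisson.
\item Show that the relief is a small power of $\si$ outside a narrow parabola around each break.
\item Linearise in this region to obtain (B) with the correct constant.
\item Prove a matching lower bound, which gives (C) and (D).
\end{enumerate}

\subsection*{Step One}
We use two classical results. The first is Pickands' theorem \cite[Theorem 12.2.9]{LLR83}. By (\ref{eq:cov}), the process $Z_i/v$ has covariance $1-2D|t|+o(t)$, which is less than $1$ for $t\neq0$. The theorem then states that, for fixed $h>0$,
\begin{equation}\label{eq:pickands}
\bbP\Bigl\{\max_{[0,h]}Z_i>vy\Bigr\}\sim2Dh\,y\varphi(y)\qquad(y\to\infty).
\end{equation}
The second is the Chen--Stein bound \cite[Theorem 2]{AGG89}. Suppose that each indicator $I_c$ in a finite family is independent of those outside a neighbourhood of $c$. Then the family is within total variation distance $4(b_1+b_2)$ of independent Poisson variables with the same means. Here $b_1$ is the sum of $\bbE I_c\,\bbE I_{c'}$ over neighbouring pairs, including $c=c'$, and $b_2$ is the sum of $\bbE I_cI_{c'}$ over distinct neighbouring pairs.

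A \emph{cell} is a pair $c=(i,n)$ of integers with $n\geq t_0-1$ whose rescaled position $(\xi,s)=(i/\ell,(n-t_*)/\tau)$ lies in $\caA_L$. Let $I_c^\pm$ be the indicator of
\[
\max_{[n,n+1]}Y_i\geq b-\rho(n)\pm3\si M^{-3}.
\]
By (\ref{eq:approx}), $I_c^+=1$ implies that $x_i$ reaches $b+\si M^{-3}$ during $[n,n+1]$. If $x_i$ reaches $b$ during $[n,n+1]$, then $I_c^-=1$.

The level $y=(b-\rho(n))/v=u-s/u_0$ lies in $[u-1,CM]$. So changing it by $O(M^{-3})$ changes (\ref{eq:pickands}) by a factor $1+o(1)$, and we may pass between $Y$ and $Z$ using (\ref{eq:approx}). This gives
\[
\bbE I_c^\pm=(1+o(1))\,\frac{\e{s}}{\ell\tau}
\]
for bounded $s$. It also gives $\bbE I_c^\pm\leq C\e{s/2}/(\ell\tau)$ for all cells, up to an error smaller than any power of $\si$.

Each $I_c^\pm$ is independent of the indicators more than $3m^2$ sites or $2m$ time units away. A neighbourhood thus contains $\lesssim1$ cells, and $b_1\to0$. For $b_2$ there are two kinds of pairs.

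For consecutive cells at the same site, we lower both levels to a common value $y+O(M^{-3})$. Inclusion and exclusion, together with (\ref{eq:pickands}) for $h=1$ and $h=2$, shows that the joint probability is $o(y\varphi(y))$.

For any other pair, the correlation between the values of $Z$ in the two cells is at most $\varrho=\max(P_D(0),\frac12)<1$. We apply the Borell--TIS inequality \cite{Lif95} to the maximum of $Z_i(t)+Z_j(t')$ over the two cells. The joint probability is at most $\exp(-y^2/(1+\varrho)+Cy)$, which is smaller than $\varphi(y)$ by a positive power of $\si$.

Hence $b_2\to0$, and both families $I^\pm$ converge to $\Xi\cap\caA_L$. Moreover $\bbE\sum_c(I_c^--I_c^+)\to0$. The limit points have distinct positions, so with probability tending to one each site has at most one cell with $I_c^-=1$, and this cell contains both $T_i$ and $T_i^+$. This proves the first part of (A).

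For the second part, we rotate the ring so that both translates lie in $|i|\leq N/3$ and repeat the argument on their union. The intensity of their overlap tends to zero.

\subsection*{Step Two}
For $\eta,h>0$ and $t\in[t_0,t_c]$, consider the backward parabola
\[
\Pi_{\eta,h}(i,t)=\{(j,s):t_0\leq s\leq t,\ (j-i)^2\leq4\eta DM(t-s+h)\}.
\]
We call it \emph{intact} if $t_j>s$ for all its points. Equivalently, it contains no point $(j,t_j)$. Its width is $\lesssim\sqrt\tau$, which is much less than $N$. We fix $h=\delta\tau/2$.

Our barriers are built from sums of exponentials. For $A\in\{D,\Lambda\}$ and $\hat t=\lceil t+h\rceil$, put
\[
E^A_j(s)=\sum_{\theta\in\Theta}\e{\theta(j-i)-A\psi(\theta)(\hat t-s)},\qquad\Theta=\Bigl\{\frac{n}{M^2\sqrt\tau}:n\in\bbZ,\ |n|\leq M^4\Bigr\}.
\]
Then $\dot E^A=A\Delta E^A\geq0$ and $E^A_i(t)\leq|\Theta|\lesssim1$. Furthermore,
\begin{equation}\label{eq:outside}
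E^A_j(s)\geq\si^{-\eta D/A+o(1)}\qquad\text{if }s\in[t_0,t]\text{ and }(j,s)\notin\Pi_{\eta,h}(i,t).
\end{equation}
To see this, let $l=t-s+h$ and $\theta=A^{-1}\sqrt{\eta DM/l}$. Then $\theta|j-i|-A\theta^2l\geq\eta DM/A$. Since $h\leq l\leq M^2\tau$, the numbers $\pm\theta$ are approximated by elements of $\Theta$ with relative error $o(1)$. Also $\psi(\theta)\sim\theta^2$ and $\hat t-s\sim l$.

\begin{lemma}\label{lem:rough}
For every $\eta>0$ there is $\gamma>0$ such that, w.o.p., $g_i(t)\geq F-\si^\gamma$ whenever $t\in[t_0,t_c]$ and $\Pi_{\eta,h}(i,t)$ is intact.
\end{lemma}

\begin{proof}
Let $H=\si^{\eta D/2\Lambda}E^\Lambda$. Let $\chi$ be smooth and nondecreasing, equal to the identity below $2F+6$ and constant above $2F+7$. We apply Lemma \ref{lem:barrier} on $[t_0,\hat t\,]$ to
\[
G_j(s)=F-\si^{1/2}-\chi(H_j(s)),\qquad|j-i|\leq N/2.
\]
Since $0\leq\dot H\leq H$, both $G$ and $\dot G$ are bounded. The profile depends only on $(i,\hat t)$, so the conclusion of Lemma \ref{lem:barrier} holds w.o.p.\ for all these profiles at once.

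Let $\caD$ be the set of $(j,s)$ with $s\in[t_0,t]$ and $H_j(s)<F+3$. It shrinks in time and contains $(i,t)$. By (\ref{eq:outside}) it is contained in $\Pi_{\eta,h}(i,t)$, so its bonds are intact. Neighbouring values of $H$ differ by a factor less than $2$. The source on $\caD$ is therefore
\[
\Delta H-V\dot H=(1-\Lambda V)\Delta H\leq0\leq\ve.
\]
Outside $\caD$ we have $f(X)\leq-2\leq g$ by (\ref{eq:apriori}). At time $t_0$ we have $f(X)\leq F-\si^{1/2}+\si M\leq f(x)=g$. Lemma \ref{lem:comp} gives $g\geq f(X)$ on $\caD$, and so $F-g_i(t)\lesssim\si^{1/2}+\si^{\eta D/2\Lambda}$.
\end{proof}

\subsection*{Step Three}
We now prove (B). Its hypothesis says that $\Pi_{\kappa^2,2h}(i,t)$ is intact. Choose $1<\eta_1<\eta_2<\kappa^2$ and let $\caD=\Pi_{\eta_2,h}(i,t)$. By the Cauchy--Schwarz inequality,
\[
\Pi_{\kappa^2-\eta_2,h}(j,s)\subset\Pi_{\kappa^2,2h}(i,t)\qquad\text{for all }(j,s)\in\caD.
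\]
By Lemma \ref{lem:rough}, $r$ and $x$ are both within $C\si^\gamma$ of $b$ on $\caD$, for some $\gamma>0$. Hence the coefficient in (\ref{eq:w}) satisfies $|\alpha-D|\leq C\si^\gamma$ on $\caD$.

Let $\tilde\alpha=\alpha$ on $\caD$ and $\tilde\alpha=D$ elsewhere. Let $\bar w$ solve $\dot{\bar w}=\Delta(\tilde\alpha\bar w)$ on $\bbZ$, starting from $\si^{\eta_1}E^D$ at time $t_0$. Applying Lemma \ref{lem:pert} to each exponential separately, we find that, uniformly on $\bbZ\times[t_0,t]$,
\[
\bar w=(1+o(1))\,\si^{\eta_1}E^D.
\]
Outside $\caD$, (\ref{eq:outside}) and (\ref{eq:apriori}) give $\tilde\alpha\bar w\geq\si^{\eta_1-\eta_2+o(1)}\geq p$. At time $t_0$ we have $\bar w\geq0=w$. By Lemma \ref{lem:comp},
\[
w_i(t)\leq\bar w_i(t)\lesssim\si^{\eta_1}.
\]
Since $\eta_1>1$, this proves (B).

\subsection*{Step Four}
Let $\gamma=(1-\kappa^{-2})/3$. We show that if $t\leq t_i$ and bond $i$ is released at time $t$, then
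\begin{equation}\label{eq:released}
r_i(t)\leq b-\si^{1-\gamma}.
\end{equation}
This implies (C). It also implies (D), by Lemma \ref{lem:freeze} with $n=\lceil L\ell\rceil$ and $\mu=\si^{1-\gamma/2}$, because $\ve\ell^2\lesssim\si$.

Let $j$ be the bond that releases $i$. We may suppose that $d=i-j\geq0$. With $l=t-t_j$ we have $l\geq\delta\tau$ and $d^2/4Dl\leq\kappa^{-2}M$. The idea is to replace the break by a sink so weak that the response is almost linear. Let $\zeta=\si^\gamma/\sqrt\tau$, and let $y$ be the bounded solution on $\bbZ\times[t_j,t_c]$ of
\[
\dot y=\Delta\bigl(f(x)-f(x-y)\bigr)+\zeta1_{\{j\}},\qquad y(t_j)=0.
\]
The corresponding solution with constant coefficient $D$ is
\[
y^0_n(t_j+s)=\zeta\int_0^sP_{Ds'}(n-j)\,\dd s'.
\]
We measure positions from $j$ in the norms and put $\theta=d/2Dl$. By (\ref{eq:hk1}), both $\|y^0\|_0$ and $\|y^0\|_{-\theta}$ are $\lesssim\si^\gamma$.

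As long as $\sup|y|\leq\si^{\gamma/2}$, the equation for $y$ has the form required in Lemma \ref{lem:pert}, with $|\alpha-D|\leq C\si^{\gamma/2}$. That lemma then gives $\sup|y|\lesssim\si^\gamma$, so by continuity the condition holds up to time $t_c$. Using the lemma again with the weight $-\theta$, and $\psi(\theta)l=\theta^2l+o(1)$, we obtain
\[
|y_i(t)-y_i^0(t)|\lesssim\si^{3\gamma/2}\e{-d^2/4Dl}.
\]
The local limit theorem \cite[Section 2.5]{LL10} states that $P_s(d)\sim(4\pi s)^{-1/2}\e{-d^2/4s}$ when $s\to\infty$ and $d=o(s^{2/3})$. Integrating over $s'\in[l(1-1/M),l]$ gives
\[
y_i^0(t)\geq cM^{-1}\si^\gamma\e{-d^2/4Dl}.
\]
Therefore $y_i(t)\geq cM^{-1}\si^{\gamma+\kappa^{-2}}=cM^{-1}\si^{1-2\gamma}$.

Finally we compare $r$ with $x-y$. On intact bonds these solve the same equation, since the sink sits on a broken bond. On broken bonds $g=0\leq f(x-y)$, and at time $t_j$ we have $r\leq x$. Lemma \ref{lem:comp} gives $r_i(t)\leq x_i(t)-y_i(t)$. As $x_i(t)\leq b+\si M$, this proves (\ref{eq:released}) and completes the slow pulling case.

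\section{Fast and critical pulling}\label{sec:fast}

In these regimes the breaks occur within a time $\tau\ll1$, and the relief is governed by the short-time behaviour of (\ref{eq:w}).

\begin{lemma}\label{lem:short}
Let $t'\leq t\leq K/\ve$. If the bonds within distance $d$ of $i$ are intact at time $t$, then
\begin{equation}\label{eq:up}
w_i(t)\leq\e{2\Lambda(t-t')}\max_{|j-i|\leq d}w_j(t')+C\,\frac{(2\Lambda(t-t'))^{d+1}}{(d+1)!}.
\end{equation}
If $|i-j|=d$ and $l=t-t_j\geq0$, then
\begin{equation}\label{eq:down}
p_i(t)\geq\frac F2\,\e{-2\Lambda l}\,\frac{(\lambda l)^d}{d!}.
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{eq:up}), we iterate the inequality $\dot w_n\leq p_{n-1}+p_{n+1}$ inwards from distance $d$. We use $p\leq C$ at distance $d+1$ and $p\leq\Lambda w$ on intact bonds.

We prove (\ref{eq:down}) by induction on $d$. The right-hand side is at most $F/2$, so it holds whenever bond $i$ is broken, and in particular for $d=0$. Otherwise let $n$ be the neighbour of $i$ towards $j$. Integrate $\dot w_i\geq p_n-2\Lambda w_i$ from time $t_j$, and use $p_i\geq\lambda w_i$.
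\end{proof}

\subsection{Fast pulling}
Let $t_*=t_c$ and $\tau=v/\ve=\si^{1-\beta+o(1)}$. By the assumption on $\beta$, there is $\gamma>0$ such that
\begin{equation}\label{eq:k}
\tau^{k+1}\leq\si^{1+2\gamma},\qquad\tau^k\geq\si^{1-2\gamma}.
\end{equation}
Note that $t_c-t_0\leq CM\tau$.

By (\ref{eq:cov}), the variables $s_i=-Z_i(t_c)/v$ are independent and standard normal. Over a time $CM\tau$ the increments of $Z$ are $\lesssim\si\sqrt\tau$ w.o.p. So (\ref{eq:approx}) gives
\[
x_i(t_c+\tau s)=b+v(s-s_i+o(1)),
\]
uniformly for $|i|\leq N/3$ and $|s|\leq CM$. Hence $T_i$ and $T_i^+$ both equal $t_c+\tau(s_i+o(1))$, which proves (A).

The hypothesis of (B) implies that all bonds within distance $k$ of $i$ are intact. Then (\ref{eq:up}) with $t'=t_0$ gives $w_i(t)\lesssim\tau^{k+1}$, and (B) follows from (\ref{eq:k}).

If $i$ is released by $j$, then $|i-j|\leq k$ and $t_j\leq t_c+L\tau$. Consider any $t\leq\min(t_i,t_c+1)$ with $l=t-t_j\geq\delta\tau$. By (\ref{eq:down}),
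\[
r_i(t)\leq b+2\si M+\ve l-c\,l^k\leq b-\tfrac c2\,l^k.
\]
The second inequality holds because, by (\ref{eq:k}), both $\si M/l^k$ and $\ve l/l^k$ tend to zero uniformly for $l\geq\delta\tau$. This proves (C).

It also shows that a released intact bond survives until time $t_c+1$, and that its tension is then below $F$ by a fixed positive amount. Lemma \ref{lem:freeze}, applied at time $t_c+1$ with $n$ and $\mu$ constant, gives (D).

\subsection{Critical pulling}
Here $\omega=\ve/v$ is a constant and $\ell=M/\ln M$. Let
\[
H=\sup_{t\leq0}\bigl(Z_0(t)/v+\omega t\bigr).
\]
By stationarity, the probability that $\rho+Z_i$ has reached $b$ by time $t$ is $\bbP\{H\geq(b-\rho(t))/v\}$.

The variable $H$ is a finite supremum of Gaussian variables of unit variance. Ehrhard's inequality \cite{Ehr83,Lif95} implies that $Q(y)=\Phi^{-1}(\bbP\{H\leq y\})$ is concave. We have $Q(y)\leq y$ because $H\geq Z_0(0)/v$, and $Q(y)\geq y-C$ for large $y$ by the Borell--TIS inequality. So the slope of $Q$ decreases to $1$.

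Define $u$ by $\bbP\{H>u\}=1/\ell$, so that $u\sim\sqrt{2\ln M}$. It follows that
\begin{equation}\label{eq:tail}
\ell\,\bbP\{H>u-s/u\}\to\e{s}
\end{equation}
locally uniformly in $s$, and that the left-hand side is at most $C\e{s/2}$ for $s\leq0$. We put $t_*=t_c-u/\omega$ and $\tau=1/(\omega u)$.

Let $l_0=C_0\sqrt{\ln M}$ with $C_0$ large. By (\ref{eq:approx}) and a union bound, with probability tending to one,
\begin{equation}\label{eq:early}
T_j>t_c-l_0\qquad\text{for all }|j|\leq3M^2.
\end{equation}

We first prove (A). By (\ref{eq:approx}), $T_i$ and $T_i^+$ lie between the first passage times of $\rho+Z_i$ at the levels $b\pm2\si M^{-3}$. Changing the level by $O(\si M^{-3})$ does not affect (\ref{eq:tail}). So these ordered passage times have the same asymptotic law, and for the seeds in $\caA_L$ they differ by $o(\tau)$ in probability. The bound $C\e{s/2}$ allows us to restrict attention to bounded $\xi$ and $s$, and (\ref{eq:early}) to times in $[t_c-l_0,t_c]$.

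On this time interval, $Z$ is the heat flow of the independent variables $Z_j(t_c-l_0)$ plus a stochastic integral. Truncating both kernels at distance $(\ln M)^2$ changes $Z$ by at most $\si M^{-3}$ w.o.p., and it makes sites more than $3(\ln M)^2$ apart independent. We apply the Chen--Stein bound to the indicators that the passage time of the truncated field at site $i$ falls in a given interval of a fixed finite partition of the $s$-axis.

Clearly $b_1\to0$, and indicators at the same site exclude each other. For distinct sites, the correlations (\ref{eq:cov}) are at most $\frac12$. The expected maximum of $(Z_i(t)+Z_j(t'))/v$ over $[t_c-l_0,t_c]^2$ is $O(\sqrt{\ln l_0})=o(u)$. By the Borell--TIS inequality, two distinct sites both have passage times before $t_*+L\tau$ with probability at most
\[
\exp\bigl(-(\tfrac23-o(1))u^2\bigr)=\ell^{-4/3+o(1)}.
\]
Hence $b_2\to0$. The argument applies equally to two distant windows, and (A) follows.

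For (B), we first use (\ref{eq:up}) on $[t_0,t_c-l_0]$ with $d=\lfloor M^2\rfloor$. This interval has length at most $CM$, so (\ref{eq:early}) gives $w_j(t_c-l_0)\leq\e{-M^2}$ for $|j|\leq M^2$. The hypothesis of (B) says that the bonds within distance $d=\lfloor\kappa\ell\rfloor$ of $i$ are intact. We use (\ref{eq:up}) again, with this $d$ and $t'=t_c-l_0$. Since $d!=\si^{-\kappa+o(1)}$ and $(2\Lambda l_0)^d=\si^{o(1)}$, we obtain $w_i(t)\leq\si^{\kappa+o(1)}$, which proves (B).

Finally, suppose that $i$ is released by $j$ at a time $t\leq t_i$. Then $|i-j|\leq\ell/\kappa$, and $\delta\tau\leq t-t_j\leq l_0$ by (\ref{eq:early}). The same computation in (\ref{eq:down}) gives $w_i(t)\geq\si^{1/\kappa+o(1)}$. So (\ref{eq:released}) holds for some $\gamma>0$. As in Section \ref{sec:slow}, this implies (C) and, because $\ve\ell^2\lesssim\si$, also (D). The proof of Proposition \ref{prop:four} is complete.

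\appendix
\section{A comparison principle}

\begin{lemma}\label{lem:comp}
Let $\caD\subset\bbZ\times[t_1,t_2]$ be such that each set $\{t:(j,t)\in\caD\}$ is empty or an interval containing $t_1$. Let $y$ be bounded on $\caD$ and absolutely continuous in time, with $y(t_1)\geq0$. Suppose that $\dot y\geq\Delta p$ on $\caD$, where $p=\alpha y$ on $\caD$ with $0\leq\alpha\leq\Lambda$. Suppose also that $p_j(t)\geq0$ at every point outside $\caD$ for which $(j-1,t)$ or $(j+1,t)$ lies in $\caD$. Then $y\geq0$ on $\caD$.
\end{lemma}

\begin{proof}
Let $n(t)$ be the supremum of the negative parts of the $y_j(t)$ with $(j,t)\in\caD$, and zero if there are none. On $\caD$ we have $\dot y_j\geq-2\alpha_jy_j-2\Lambda n$. Integrating gives $n(t)\leq2\Lambda\int_{t_1}^tn(s)\,\dd s$, so $n=0$ by Gronwall's lemma.
\end{proof}

\begin{thebibliography}{ABH11}

\bibitem[AB09]{AB09}
\textsc{M.~Allman} and \textsc{V.~Betz}.
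Breaking the chain.
\emph{Stochastic Process. Appl.} \textbf{119}, (2009), 2645--2659.

\bibitem[ABH11]{ABH11}
\textsc{M.~Allman}, \textsc{V.~Betz}, and \textsc{M.~Hairer}.
A chain of interacting particles under strain.
\emph{Stochastic Process. Appl.} \textbf{121}, (2011), 2014--2042.

\bibitem[ABL20]{ABL20}
\textsc{F.~Aurzada}, \textsc{V.~Betz}, and \textsc{M.~Lifshits}.
Universal break law for chains of Brownian particles with nearest neighbour interaction.
arXiv:2010.07706, (2020).

\bibitem[ABL21]{ABL21}
\textsc{F.~Aurzada}, \textsc{V.~Betz}, and \textsc{M.~Lifshits}.
Breaking a chain of interacting Brownian particles.
\emph{Ann. Appl. Probab.} \textbf{31}, (2021), 2585--2611.

\bibitem[ABL23]{ABL23}
\textsc{F.~Aurzada}, \textsc{V.~Betz}, and \textsc{M.~Lifshits}.
Scaling limit of stretched Brownian chains.
arXiv:2305.03541, (2023).

\bibitem[AGG89]{AGG89}
\textsc{R.~Arratia}, \textsc{L.~Goldstein}, and \textsc{L.~Gordon}.
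Two moments suffice for Poisson approximations: the Chen--Stein method.
\emph{Ann. Probab.} \textbf{17}, (1989), 9--25.

\bibitem[Ehr83]{Ehr83}
\textsc{A.~Ehrhard}.
Sym\'etrisation dans l'espace de Gauss.
\emph{Math. Scand.} \textbf{53}, (1983), 281--301.

\bibitem[Flo39]{Flo39}
\textsc{P.~J. Flory}.
Intramolecular reaction between neighboring substituents of vinyl polymers.
\emph{J. Amer. Chem. Soc.} \textbf{61}, (1939), 1518--1521.

\bibitem[FS09]{FS09}
\textsc{S.~Fugmann} and \textsc{I.~M. Sokolov}.
Scaling of the rupture dynamics of polymer chains pulled at one end at a constant rate.
\emph{Phys. Rev. E} \textbf{79}, (2009), 021803.

\bibitem[GPV88]{GPV88}
\textsc{M.~Z. Guo}, \textsc{G.~C. Papanicolaou}, and \textsc{S.~R.~S. Varadhan}.
Nonlinear diffusion limit for a system with nearest neighbor interactions.
\emph{Comm. Math. Phys.} \textbf{118}, (1988), 31--59.

\bibitem[Gra06]{Gra06}
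\textsc{D.~Grady}.
\emph{Fragmentation of Rings and Shells: The Legacy of N.~F. Mott}.
Springer, Berlin, 2006.

\bibitem[HG88]{HG88}
\textsc{B.~L. Holian} and \textsc{D.~E. Grady}.
Fragmentation by molecular dynamics: the microscopic ``big bang''.
\emph{Phys. Rev. Lett.} \textbf{60}, (1988), 1355--1358.

\bibitem[Lee09]{Lee09}
\textsc{C.~F. Lee}.
Thermal breakage of a discrete one-dimensional string.
\emph{Phys. Rev. E} \textbf{80}, (2009), 031134.

\bibitem[Lif95]{Lif95}
\textsc{M.~A. Lifshits}.
\emph{Gaussian Random Functions}.
Kluwer, Dordrecht, 1995.

\bibitem[LL10]{LL10}
\textsc{G.~F. Lawler} and \textsc{V.~Limic}.
\emph{Random Walk: A Modern Introduction}.
Cambridge University Press, 2010.

\bibitem[LLR83]{LLR83}
\textsc{M.~R. Leadbetter}, \textsc{G.~Lindgren}, and \textsc{H.~Rootz\'en}.
\emph{Extremes and Related Properties of Random Sequences and Processes}.
Springer, New York, 1983.

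\bibitem[Mac62]{Mac62}
\textsc{J.~K. Mackenzie}.
Sequential filling of a line by intervals placed at random and its application to linear adsorption.
\emph{J. Chem. Phys.} \textbf{37}, (1962), 723--728.

\bibitem[Mot47]{Mot47}
\textsc{N.~F. Mott}.
Fragmentation of shell cases.
\emph{Proc. Roy. Soc. London A} \textbf{189}, (1947), 300--308.

\bibitem[Pen01]{Pen01}
\textsc{M.~D. Penrose}.
Random parking, sequential adsorption, and the jamming limit.
\emph{Comm. Math. Phys.} \textbf{218}, (2001), 153--176.

\bibitem[R\'en58]{Ren58}
\textsc{A.~R\'enyi}.
On a one-dimensional problem concerning random space-filling.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{3}, (1958), 109--127.

\end{thebibliography}

\end{document}
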